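# A short proof of duality and dual attainment for adapted transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kršek and Pammer proved that causal, bicausal and multicausal transport have no duality gap and admit dual optimizers, for every Borel cost with an integrable upper bound. We give one short, self-contained proof of all three results. The main step is a Fatou lemma for dual potentials. We prove it by taking pointwise lower limits of their partial sums, which lets us treat each time step independently. We use no measurable selection theorem and no earlier transport duality theorem.

## 1. The theorem

For $1\le i\le N$, let $\mu^i$ be a Borel probability measure on a product $\Omega^i=\prod_{t=1}^T\Omega^i_t$ of Polish spaces. Fix Borel kernels $K^i_t(\omega^i_{<t};d\omega^i_t)$ with $\mu^i=K^i_1\otimes\dots\otimes K^i_T$. Put $\Omega=\prod_i\Omega^i$, and write $\omega_{<t}$ for the joint history of all $N$ paths before time $t$. For $t=1$ this history is empty.

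**Couplings.** Fix $I\subseteq\{1,\dots,N\}$. Let $\Pi$ be the set of couplings $\pi$ of $\mu^1,\dots,\mu^N$ such that

$$\operatorname{Law}_\pi(\omega^i_t\mid\omega_{<t})=K^i_t(\omega^i_{<t};\cdot)\qquad(i\in I,\ 1\le t\le T).\tag{1}$$

This is the usual causality condition: for $i\in I$ and all $t$, the path $\omega^i$ is conditionally independent of $\omega_{\le t}$ given $\omega^i_{\le t}$. Indeed, that condition gives (1) at once. Conversely, integrating out $\omega^i_T,\dots,\omega^i_{t+1}$ by (1) shows that $E_\pi[h(\omega^i)\mid\omega_{\le t}]$ depends only on $\omega^i_{\le t}$, for every bounded Borel $h$. The product measure belongs to $\Pi$.

**Potentials.** Let $\kappa$ be a probability kernel from $Z$ to $E$. A measurable $f:Z\times E\to(-\infty,\infty]$ is *$\kappa$-centred* if, for every $z$, the function $f(z,\cdot)$ is $\kappa(z)$-integrable with integral $0$. A *potential* is a function

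$$s(\omega)=p+\sum_{j\notin I}g^j(\omega^j)+\sum_{t=1}^T\sum_{i\in I}f^i_t(\omega_{<t},\omega^i_t),$$

where $p\in\mathbb R$, each $g^j$ is Borel and $\mu^j$-centred, and each $f^i_t$ is Borel and $K^i_t$-centred. We call $p=p(s)$ its *price*. Potentials form a convex cone. For any function $\xi$ on $\Omega$, put

$$D(\xi)=\inf\{p(s):\ s\text{ is a potential and }s\ge\xi\text{ everywhere}\},\qquad\inf\emptyset=\infty.$$

**Theorem (Kršek–Pammer).** *Let $\xi:\Omega\to(-\infty,\infty]$ be Borel, and suppose that $\xi(\omega)\ge\sum_i\ell^i(\omega^i)$ for some $\mu^i$-integrable Borel functions $\ell^i:\Omega^i\to\mathbb R$. Then*

$$\sup_{\pi\in\Pi}\int\xi\,d\pi=D(\xi).$$

*If this value is finite, the infimum defining $D(\xi)$ is attained. Moreover, every potential $s\ge\xi$ satisfies $p(s)=\int s\,d(\mu^1\otimes\dots\otimes\mu^N)$.*

To obtain the formulation of [KP], take the cost $c=-\xi$, replace $s$ by $-s$, and absorb $p$ into a time-one term. The cases correspond as follows.

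| Problem | Choice | Result in [KP] |
|---|---|---|
| causal | $N=2$, $I=\{1\}$ | Theorems 2.1 and 4.6 |
| bicausal | $N=2$, $I=\{1,2\}$ | Theorems 2.1 and 4.8 |
| multicausal | $I=\{1,\dots,N\}$ | Theorems 2.6 and 4.13 |

Like the optimizers constructed in [KP], our potentials may be infinite on null sets. This is unavoidable, because $\xi$ may be. The barycenter problems of [KP] are separate results and are not treated here.

## 2. Earlier work and what is new

The case $T=1$ is Kellerer's theorem [Kel]. For lower semicontinuous costs, Backhoff, Beiglböck, Lin and Zalashko [BBLZ] proved causal duality under a continuity assumption on the kernels. Eckstein and Pammer [EP] proved causal and bicausal duality without that assumption, and Acciaio, Kršek and Pammer [AKP] treated the multicausal case. Duality for Borel costs and dual attainment are due to [KP]. I know of no other proof in this generality.

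The difficult step in [KP] is passing to the limit in a sequence of potentials. At each time, history-dependent convex weights are chosen and applied to all terms of the potentials and to the costs. The earlier terms then cease to be adapted. An induction carries the modified sequences, nested sets of convergence and measurable bounds through all times. The argument is written out in the causal case and modified for the other two.

What is new here is the proof, which is simpler in three ways.

1. **The time steps decouple.** We take the pointwise lower limits $L_t$ of the partial sums, and dominate $L_t$ by $L_{t-1}$ plus centred terms. Weights chosen at one time are never used at another, and no exceptional sets are tracked. One argument covers all three problems.
2. **Every measurable choice is the first element of a countable list.** The measurable Komlós lemma of [KP] uses the Arsenin–Kunugui theorem, and its causal application uses semianalytic functions to construct a measurable bound. Our replacement, Lemma 1, needs neither. Its lower bound is checked one point at a time and need not be measurable.
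3. **One separation produces the coupling.** We do not need semicontinuous duality, compactness of $\Pi$, or continuity properties of the primal value.

The general plan, continuity of $D$ followed by capacitability, is Kellerer's and is also that of [KP]. Lemma 1 adapts the convexity argument of Delbaen and Schachermayer [DS, Lemma A1.1], as does [KP, Lemma A.1]. Lower limits of supermartingales appear in [FK, VS], and measurably chosen subsequences in [KS]. Step 1 of Section 5 is Choquet's argument (see [Kec, 30.13]), written out in full.

Besides basic measure theory and the Hahn–Banach and Riesz theorems, we use two textbook facts:

- Every Polish space is Borel isomorphic to a compact metric space [Kec, 15.6].
- Every nonempty Borel subset of a Polish space is a continuous image of $\mathbb N^{\mathbb N}$ [Kec, 13.7].

## 3. Three elementary facts

Write a potential as $s=G+M_T$, where

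$$G=\sum_{j\notin I}g^j,\qquad M_t=p+\sum_{u\le t}\sum_{i\in I}f^i_u.$$

**(A) Partial sums.** *If $s\ge0$ everywhere, then $G+M_t$, $\ G+M_{t-1}+f^i_t$, $\ p+g^j$ and $p$ are all nonnegative everywhere.*

For $i\in I$, the variable $\omega^i_t$ occurs in $G+M_t$ only through $f^i_t$. Integrating it against $K^i_t$ deletes that term. Delete terms in this way, going backwards from $t=T$, and finally integrate out the $g^j$.

**(B) Expectations.** *If $\pi\in\Pi$ and $s^-$ is $\pi$-integrable, then $\int s\,d\pi=p$.*

Since $G$ is integrable with mean zero, $M_T^-$ is integrable. By (1), the conditional mean of $M_t$ given $\omega_{<t}$ is $M_{t-1}$. So if $M_t^-$ is integrable, then so is $M_{t-1}^-$ by Jensen's inequality, and $\int M_t\,d\pi=\int M_{t-1}\,d\pi$. Descend to $M_0=p$.

**(C) Functions of one path.** *If $h:\Omega^i\to\mathbb R$ is Borel and $\mu^i$-integrable, there is a potential $s\ge h(\omega^i)$ of price $\int h\,d\mu^i$. If $h$ is bounded, we can take $s=h(\omega^i)$.*

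This is clear for $i\notin I$. For $i\in I$, put $h_T=h$. Let $h_{t-1}=\int h_t\,dK^i_t$ where this integral converges absolutely, and $h_{t-1}=\infty$ elsewhere. By Fubini's theorem, $h_0=\int h\,d\mu^i$. Let $f^i_t=h_t-h_{t-1}$ where $h_{t-1}<\infty$, and $f^i_t=0$ elsewhere. These functions are centred. The sum $h_0+\sum_tf^i_t$ equals $h$ where all $h_t$ are finite, and equals $\infty$ elsewhere.

## 4. A Fatou lemma for potentials

Let $\Lambda_k$ be the countable set of probability vectors $\lambda=(\lambda_n)$ with rational entries and finite support in $\{k,k+1,\dots\}$. For a sequence $(a_n)$ in $(-\infty,\infty]$, write $a_\lambda=\sum_{\lambda_n>0}\lambda_na_n$. If $\lambda(k)\in\Lambda_k$ for all $k$, then

$$\liminf_na_n\le\liminf_ka_{\lambda(k)}\le\limsup_ka_{\lambda(k)}\le\limsup_na_n.\tag{2}$$

**Lemma 1.** *Let $\kappa^i$ be finitely many probability kernels from $Z$ to spaces $E^i$, and let $f^i_n$, $n\in\mathbb N$, be $\kappa^i$-centred. Call $z$ good if the functions $f^i_n(z,\cdot)$, for all $i$ and all large $n$, have a common finite lower bound. Then there are $\kappa^i$-centred functions $f^i$ such that, for every good $z$, some weights $\lambda(k)\in\Lambda_k$ satisfy*

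$$\limsup_kf^i_{\lambda(k)}(z,x)\le f^i(z,x)\qquad\text{for all }i\text{ and all }x\in E^i.$$

*Proof.* Define measurable functions from $Z$ to $[0,\infty]$ by

$$\Phi_\lambda(z)=\sum_i\int e^{-f^i_\lambda(z,x)}\,\kappa^i(z;dx),\qquad\gamma_m=\inf_{\lambda\in\Lambda_m}\Phi_\lambda,\qquad\gamma=\sup_m\gamma_m.$$

Then $\gamma_m\uparrow\gamma$. If $\gamma(z)<\infty$, let $m(k)$ be the least $m\ge k$ with $\gamma_m(z)>\gamma(z)-4^{-k}$. Let $\lambda(k)$ be the first $\lambda\in\Lambda_{m(k)}$, in a fixed enumeration of $\Lambda_1$, with $\Phi_\lambda(z)<\gamma(z)+4^{-k}$. If $\gamma(z)=\infty$, let $\lambda(k)$ be the unit mass at $k$.

These choices are measurable in $z$, so $h^i=\limsup_kf^i_{\lambda(k)}$ is jointly measurable. Set

$$f^i(z,x)=h^i(z,x)-\int h^i(z,\cdot)\,d\kappa^i(z)$$

if $h^i(z,\cdot)$ is integrable and $h^i(z,x)>-\infty$. Otherwise set $f^i(z,x)=0$. Then $f^i$ is centred.

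Fix a good $z$, so that $\gamma(z)<\infty$. Since $m(k+1)\ge m(k)$, the midpoint $\bar\lambda$ of $\lambda(k)$ and $\lambda(k+1)$ lies in $\Lambda_{m(k)}$. Hence, at $z$,

$$\sum_i\int\Big(e^{-f^i_{\lambda(k)}/2}-e^{-f^i_{\lambda(k+1)}/2}\Big)^2d\kappa^i=\Phi_{\lambda(k)}+\Phi_{\lambda(k+1)}-2\Phi_{\bar\lambda}\le4\cdot4^{-k}.$$

The $L^2$ norms of these differences are summable, so $f^i_{\lambda(k)}(z,\cdot)$ converges $\kappa^i(z)$-almost surely to $h^i(z,\cdot)$. As $z$ is good, $h^i(z,\cdot)$ is bounded below, and its integral is at most $0$ by Fatou's lemma. Thus $f^i(z,x)\ge h^i(z,x)$ for every $x$. ∎

**Proposition 2.** *Let $s_n\ge0$ be potentials whose prices $p_n$ converge to $p\in\mathbb R$. Then there is a potential $s$ of price $p$ with $s\ge\liminf_ns_n$ everywhere.*

*Proof.* Mark the terms and partial sums of $s_n$ with a subscript $n$.

*The terms $g^j$.* By (A), $g^j_n\ge-\sup_mp_m$. Lemma 1, with $Z$ a single point, gives centred functions $g^j$ and weights $\lambda(k)$. Replace $s_k$ by $s_{\lambda(k)}$. By (2), this preserves the hypotheses and can only increase $\liminf_ns_n$. We may therefore assume that

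$$\limsup_nG_n\le G:=\sum_{j\notin I}g^j\quad\text{everywhere.}\tag{3}$$

*The terms $f^i_t$.* For $0\le t\le T$, define a Borel function of $\omega_{\le t}$ by

$$L_t=\liminf_nM_{t,n}.$$

Fix $t\ge1$ and write $z=\omega_{<t}$. If $L_{t-1}(z)$ is finite, let $n(k,z)$ be the least $n\ge k$ with $M_{t-1,n}(z)<L_{t-1}(z)+1/k$. Otherwise let $n(k,z)=k$. The functions

$$(z,x)\mapsto f^i_{t,n(k,z)}(z,x),\qquad i\in I,\ k\in\mathbb N,$$

are Borel and centred. Let $f^i_t$, $i\in I$, be the functions that Lemma 1 provides for them.

Let $s=G+M_T$ be the potential with price $p$ and terms $g^j$, $f^i_t$.

*Verification.* Fix $\omega$. We may assume $s(\omega)<\infty$, so that $G(\omega)$ and all $M_t(\omega)$ are finite. We show by induction that $L_t(\omega)\le M_t(\omega)$. For $t=0$, both sides equal $p$.

Suppose the inequality holds for $t-1$, and put $z=\omega_{<t}$ and $C=G(\omega)+1$. By (3), $G_n(\omega)\le C$ for large $n$. Also, $G_n$ does not depend on $\omega^i_t$ for $i\in I$. So (A) gives, for large $n$,

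$$M_{t-1,n}(z)\ge-C,\qquad M_{t-1,n}(z)+f^i_{t,n}(z,x)\ge-C\quad(i\in I,\ x\in\Omega^i_t).$$

The first bound and the induction hypothesis show that $L_{t-1}(z)$ is finite. The second then gives $f^i_{t,n(k,z)}(z,\cdot)\ge-C-L_{t-1}(z)-1$ for large $k$. Hence $z$ is good.

By the choice of $n(k,z)$,

$$M_{t,n(k,z)}(\omega)\le L_{t-1}(z)+\frac1k+\sum_{i\in I}f^i_{t,n(k,z)}(z,\omega^i_t).$$

Since $n(k,z)\ge k$, the lower limit of the left side is at least $L_t(\omega)$. Average these inequalities with the weights of Lemma 1 and pass to the limit using (2). This gives

$$L_t(\omega)\le L_{t-1}(z)+\sum_{i\in I}f^i_t(z,\omega^i_t)\le M_t(\omega),$$

which completes the induction. Finally, (3) yields $\liminf_ns_n(\omega)\le G(\omega)+L_T(\omega)\le s(\omega)$. ∎

**Corollary 3.** *Let $0\le\xi_n\uparrow\xi$ be arbitrary functions on $\Omega$. Then $D(\xi_n)\uparrow D(\xi)$, and $D(\xi)$ is attained if it is finite.*

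*Proof.* Put $p=\lim_nD(\xi_n)$, so that $0\le p\le D(\xi)$. If $p<\infty$, choose potentials $s_n\ge\xi_n$ with prices tending to $p$. Proposition 2 gives a potential $s\ge\liminf_ns_n\ge\xi$ of price $p$. ∎

## 5. Construction of a coupling

**Proposition 4.** *If $\xi:\Omega\to[0,\infty]$ is Borel and $\alpha<D(\xi)$ is real, then $\int\xi\,d\pi\ge\alpha$ for some $\pi\in\Pi$.*

*Proof.* By Corollary 3, we may truncate $\xi$ and assume that it is bounded. The statement involves only Borel structures, so we may also give each $\Omega^i$ a compact metric topology with the same Borel sets.

*Step 1: a semicontinuous minorant.* The Borel set $\{(\omega,r):0\le r\le\xi(\omega)\}$ is the image of $\mathbb N^{\mathbb N}$ under a continuous map $\sigma\mapsto(\rho(\sigma),r(\sigma))$. For $A\subseteq\mathbb N^{\mathbb N}$, put

$$\xi_A(\omega)=\sup\{r(\sigma):\sigma\in A,\ \rho(\sigma)=\omega\},\qquad\sup\emptyset=0.$$

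Then $\xi_{\mathbb N^{\mathbb N}}=\xi$, and increasing unions of sets give increasing limits of functions. By Corollary 3, we can choose $m_1,m_2,\dots$ successively so that

$$D(\xi_{A_k})>\alpha,\qquad\text{where }A_k=\{\sigma:\sigma_1\le m_1,\dots,\sigma_k\le m_k\}.$$

The set $A=\bigcap_kA_k$ is compact. The function $\varphi=\xi_A\le\xi$ is upper semicontinuous, because $\{\varphi\ge a\}=\rho(A\cap\{r\ge a\})$ is compact for $a>0$.

Let $U$ be the convex set of continuous functions $u$ with $u>\varphi$ everywhere. For $u\in U$, the open set $\{\sigma:r(\sigma)<u(\rho(\sigma))\}$ contains $A$. It therefore contains some $A_k$: otherwise, points $\sigma^k\in A_k$ outside it would, by a diagonal argument, accumulate at a point of $A$. Thus $u\ge\xi_{A_k}$ for some $k$, and so

$$D(u)>\alpha\qquad\text{for all }u\in U.\tag{4}$$

*Step 2: separation.* Work in the space of bounded Borel functions on $\Omega$, with the supremum norm. Let $W$ be the linear span of the functions

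$$h(\omega^i)-\int h\,d\mu^i\qquad(1\le i\le N),\tag{5}$$

$$\Big(h(\omega^i_t)-\int h(x)\,K^i_t(\omega^i_{<t};dx)\Big)\prod_{j=1}^Nh^j(\omega^j_{<t})\qquad(i\in I,\ 1\le t\le T),\tag{6}$$

where $h$ and the $h^j$ are bounded and Borel. Every element of $W$ is a potential of price $0$, by (C) for (5) and by definition for (6).

For $u\in U$ and $w\in W$, the potential $\sup(u+w)-w$ dominates $u$. Hence $\sup(u+w)>\alpha$ by (4). So the convex set $U+W$ is disjoint from the open convex set $O=\{v:\sup v<\alpha\}$. The Hahn–Banach theorem gives a nonzero linear functional $\Psi$ with

$$\Psi(v)\le\Psi(u+w)\qquad(v\in O,\ u\in U,\ w\in W).$$

Since $W$ is a linear space, $\Psi$ vanishes on $W$. Since $O$ is stable under subtracting nonnegative functions, $\Psi$ is positive. We may therefore normalize $\Psi(1)=1$. Taking constants $v\uparrow\alpha$ gives $\Psi\ge\alpha$ on $U$.

By the Riesz theorem, some Borel probability measure $\pi$ agrees with $\Psi$ on continuous functions. Being bounded and upper semicontinuous, $\varphi$ is the limit of a decreasing sequence in $U$. Hence

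$$\int\xi\,d\pi\ge\int\varphi\,d\pi=\inf_{u\in U}\Psi(u)\ge\alpha.$$

*Step 3: $\pi$ belongs to $\Pi$.* Taking $h$ continuous in (5) shows that $\pi$ has marginals $\mu^i$.

Up to a constant factor, each function (6) is a product $b=\prod_jb^j(\omega^j)$ of Borel functions with $|b^j|\le1$. If $v=\prod_jv^j(\omega^j)$ with $v^j$ continuous and $|v^j|\le1$, then

$$|b-v|\le\sum_j|b^j-v^j|(\omega^j).$$

Both $\pi$ and $\Psi$ are positive, and both give the right side the value $\sum_j\|b^j-v^j\|_{L^1(\mu^j)}$. This can be made arbitrarily small. Since $\int v\,d\pi=\Psi(v)$, it follows that $\int b\,d\pi=\Psi(b)=0$. Thus all functions (6) have $\pi$-integral zero, which gives (1) by the monotone class theorem. ∎

## 6. Proof of the theorem

Put $V=\sup_{\pi\in\Pi}\int\xi\,d\pi>-\infty$. If $s\ge\xi$ is a potential, then $s^-\le\sum_i|\ell^i|$. By (B),

$$p(s)=\int s\,d\pi\ge\int\xi\,d\pi\qquad\text{for every }\pi\in\Pi.$$

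This proves $D(\xi)\ge V$. Taking $\pi$ to be the product measure proves the last assertion of the theorem. If $V=\infty$, we are done.

Suppose $V<\infty$, and put $\xi'=\xi-\sum_i\ell^i\ge0$. Proposition 4 gives

$$D(\xi')\le V-\sum_i\int\ell^i\,d\mu^i.$$

By Corollary 3, applied to a constant sequence, some potential $s'\ge\xi'$ has price $D(\xi')$. Add to $s'$ the potentials that (C) provides for $\ell^1,\dots,\ell^N$. The result is a potential $s\ge\xi$ with $p(s)\le V$. Hence $D(\xi)=V$, and $s$ is optimal. ∎

**Remark.** The same proof works for upper semianalytic $\xi$, that is, for lower semianalytic costs, with integrals taken under completed measures. Subtracting a real Borel function and truncating both preserve upper semianalyticity. The set parametrized in Step 1 is then analytic, so it is still a continuous image of $\mathbb N^{\mathbb N}$. The optimal potential remains Borel.
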